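\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{latexsym,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\diff}{\textup{d}}

\begin{document}

\title[Embeddings of Koras-Russell threefolds]{Topologically inequivalent embeddings of Koras-Russell threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\ba^4$ be the Koras-Russell cubic $x+x^2y+z^2+t^3=0$. Dubouloz, Moser-Jauslin and Poloni found a second embedding of $X$ in $\ba^4$, which differs from the first algebraically, but not holomorphically or stably. We prove that $X$, and indeed every Koras-Russell threefold other than $\ba^3$, has infinitely many algebraic embeddings in $\ba^4$ whose complements have pairwise distinct homotopy types. For the cubic, these embeddings account for all weighted homogeneous hypersurfaces isomorphic to $X$. We also prove that every Koras-Russell threefold of the first or second kind has families of pairwise inequivalent embeddings which depend on arbitrarily many parameters and lie in a single holomorphic class.
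\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the zero set in $\ba^4={\rm Spec}(\C[x,y,z,t])$ of the polynomial
\[P=x+x^2y+z^2+t^3.\]
This cubic is the simplest of the smooth contractible threefolds met by Koras and Russell \cite{K-R} in their work on $\C^*$-actions. By a theorem of Makar-Limanov \cite{ML}, it is not isomorphic to $\ba^3$. We ask in how many ways $X$, and the other Koras-Russell threefolds, can be placed in $\ba^4$.

A smooth affine variety of dimension $n$ has only one embedding in $\ba^N$, up to automorphisms, as soon as $N\ge 2n+2$ (\cite{Kaliman}, \cite{Srinivas}). In codimension one, uniqueness holds for the line (\cite{A-M}, \cite{Suzuki}), but it often fails. Examples are found in \cite{S-Y}, in \cite{MJ-P} for Danielewski surfaces, and in example 6.3 of \cite{K-Z} for certain acyclic surfaces. A non-standard embedding of $\ba^3$ in $\ba^4$ was announced recently \cite{OpenAI}.

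For the cubic, Dubouloz, Moser-Jauslin and Poloni \cite{DMP} proved that the zero set $Y$ of
\[Q=x^2y+(1+x)(x+z^2+t^3)\]
is isomorphic to $X$, and that no algebraic automorphism of $\ba^4$ sends $X$ to $Y$. They also showed that the difference disappears if one allows holomorphic automorphisms, or one extra variable. As far as we know, no third class of embeddings has been described. The later articles \cite{MJ}, \cite{DMP2} and \cite{DMP3} deal with automorphisms and deformations of the threefolds of the first kind. In the last section of \cite{MJ}, Moser-Jauslin asks whether every Koras-Russell threefold can be realized by inequivalent hypersurfaces.

Our main result answers this question in a strong form. \emph{Every Koras-Russell threefold which is not isomorphic to $\ba^3$ is isomorphic to infinitely many hypersurfaces of $\ba^4$ whose complements are pairwise not homotopy equivalent} (theorem \ref{main thm}). No homeomorphism of $\C^4$ can send one of these hypersurfaces to another, even after adding variables. For the cubic, the sequence starts with $X$ and with the hypersurface
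\[x+(xy-z^2-t^3)^2=0.\]
In section 3 we show that, up to equivalence, this sequence is the complete list of weighted homogeneous hypersurfaces isomorphic to $X$ (theorem \ref{classification}).

Algebraic hypersurfaces have only countably many topological types, so topology cannot give more classes than this. Algebraically, there are many more. \emph{Every Koras-Russell threefold of the first or second kind, and in particular $X$, has families of pairwise inequivalent embeddings in $\ba^4$ depending on arbitrarily many parameters} (theorem \ref{moduli} and corollary \ref{continuum}). The pair $X$, $Y$ belongs to the family that we classify. The same computation shows that $V(P+1)$ and $V(Q+1)$ are not isomorphic, which settles question 1 of \cite{DMP}.

The embeddings of section 2 come from repeated affine modifications of $\ba^4$ along the hyperplane $y=0$, which leave the hypersurface unchanged. Each step exchanges one generator of the coordinate ring for another, as in the method of Shpilrain and Yu \cite{S-Y}. Affine modifications, and the use of the topology of non-zero fibers to separate embeddings, are taken from Kaliman and Zaidenberg \cite{K-Z}. The families of sections 4 and 5 extend the construction of $Q$ in \cite{DMP}. We distinguish their members by the periods of a volume form on the non-zero fibers, without computing any Makar-Limanov invariant. The de Rham class of a volume form was used earlier by Dubouloz and Finston \cite{D-F} to distinguish exotic affine spheres.

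\section{Topologically inequivalent embeddings in $\ba^4$}

We write $V(F)$ for the subscheme defined by a polynomial $F$, and $\chi$ for the topological Euler characteristic. Homology has integer coefficients.

\begin{defi}
Let $Z$ and $Z'$ be hypersurfaces of $\ba^4$. We call them \emph{equivalent} if some algebraic automorphism of $\ba^4$ maps $Z$ onto $Z'$. Using biholomorphisms or homeomorphisms instead, we obtain \emph{holomorphic} and \emph{topological} equivalence. We call them \emph{stably equivalent} if $Z\times\ba^N$ and $Z'\times\ba^N$ are equivalent in $\ba^{4+N}$ for some $N$.
\end{defi}

Two closed embeddings with inequivalent images are in particular inequivalent as maps, so we only consider images.

We use the following description from theorem 4.1 of \cite{K-R} (see also \cite{HKO} and \cite{Petitjean}). A Koras-Russell threefold is a smooth contractible hypersurface $Z=V(F)$, with
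\[F=t^{\alpha_3}+G(x,y^{\alpha_1},z^{\alpha_2}),\]
where $\alpha_1,\alpha_2,\alpha_3$ are pairwise coprime positive integers. The only further properties that we need are these.
\begin{itemize}
\item[(K1)] $F$ is homogeneous for a $\Z$-grading in which $x,z,t$ have positive degrees and $y$ has negative degree. We put $m=\deg F$ and $p=-\deg y$.
\item[(K2)] The plane curve $L=\{G(x,1,z)=0\}$ is isomorphic to $\ba^1$, and it meets the line $L'=\{z=0\}$ transversally in $\rho\ge1$ points.
\end{itemize}
Put $\epsilon=(\rho-1)(\alpha_2-1)(\alpha_3-1)$. Then $Z\cong\ba^3$ if and only if $\epsilon=0$ (\cite{K-R}, \cite{K-ML}). For the cubic, the degrees of $x,y,z,t$ are $6,-6,3,2$, and $\rho=\epsilon=2$.

Suppose that $\epsilon\ne0$. Since $m>0$, the origin lies on $Z$, and since $Z$ is smooth, $F$ has a non-zero linear part. This linear part does not involve $y$, by (K1), nor $z$ or $t$, because $\alpha_2,\alpha_3\ge2$. After rescaling $x$, it is therefore equal to $x$, and $\deg x=m$. As $x,z,t$ have positive degrees, it follows that $F(x,0,z,t)-x\in\C[z,t]$.

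\begin{note}\label{Fk}
Put $F_0=F$. Given
\[F_k=x+h_k(z,t)+yR_k(x,y,z,t),\]
define
\[F_{k+1}=x+R_k\big(xy-h_k(z,t),y,z,t\big).\]
Then $F_{k+1}(x,0,z,t)-x\in\C[z,t]$, so the process can be continued. We put $Z_k=V(F_k)$.
\end{note}

By induction, $F_k$ is homogeneous of degree $m_k=m+kp$, when $x$ is given the degree $m_k$ and the degrees of $y,z,t$ are unchanged. For a given $k$, we denote the corresponding action of $\C^*$ on $\ba^4$ by $(\lambda,u)\mapsto\lambda\cdot u$.

\begin{thm}\label{main thm}
Let $Z$ be a Koras-Russell threefold not isomorphic to $\ba^3$.
\begin{itemize}
\item[a)] For every $k\ge0$, the hypersurface $Z_k$ is isomorphic to $Z$.
\item[b)] If $k\ne k'$, then $\C^4\setminus Z_k$ and $\C^4\setminus Z_{k'}$ are not homotopy equivalent.
\end{itemize}
\end{thm}

\begin{proof}
Consider the endomorphisms of $\ba^4$ given by
\[
\begin{cases}
\Phi: & (x,y,z,t)\mapsto(xy-h_k(z,t),\,y,z,t)\\
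\Psi: & (x,y,z,t)\mapsto(-R_k(x,y,z,t),\,y,z,t).
\end{cases}
\]
We have $\Phi^*(F_k)=yF_{k+1}$ and
\[\Psi^*(F_{k+1})=R_k(x-F_k,y,z,t)-R_k(x,y,z,t)\in(F_k).\]
So $\Phi$ and $\Psi$ restrict to morphisms $Z_{k+1}\to Z_k$ and $Z_k\to Z_{k+1}$. The first components of $\Phi\circ\Psi$ and $\Psi\circ\Phi$ are $x-F_k$ and $x-F_{k+1}$. The two restrictions are thus inverse to each other, and a) follows. Note that these isomorphisms are $\C^*$-equivariant and preserve $y$, $z$ and $t$.

Let $U_k=\C^4\setminus Z_k$ and $M_k=V(F_k-1)$. By a), $F_k$ is irreducible. Hence $H_1(U_k)$ is infinite cyclic, generated by a meridian, and $F_k:U_k\to\C^*$ induces an isomorphism on $H_1$. The maximal abelian covering of $U_k$ is therefore
\[\widetilde U_k=\{(u,\tau)\in\C^4\times\C\mid F_k(u)=\exp(\tau)\}.\]
The map $(u,\tau)\mapsto(\exp(-\tau/m_k)\cdot u,\tau)$ is a homeomorphism from $\widetilde U_k$ to $M_k\times\C$. A homotopy equivalence between $U_k$ and $U_{k'}$ lifts to one between the maximal abelian coverings, and so gives $\chi(M_k)=\chi(M_{k'})$. By proposition \ref{euler} below, this forces $k=k'$.
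\end{proof}

\begin{prop}\label{euler}
For every $k\ge0$, we have $\chi(V(F_k-1))=1-\epsilon\,(k+m/p)$.
\end{prop}

\begin{proof}
We first consider the surface $S=Z\cap\{y=1\}$ and the finite map $S\to\ba^2$ given by $(x,z,t)\mapsto(x,z^{\alpha_2})$. Over the four sets
\[\ba^2\setminus(L\cup L'),\qquad L\setminus L',\qquad L'\setminus L,\qquad L\cap L',\]
it is a covering of degree $\alpha_2\alpha_3$, $\alpha_2$, $\alpha_3$ and $1$ respectively. By (K2), these sets have Euler characteristics $\rho-1$, $1-\rho$, $1-\rho$ and $\rho$. Hence
\[\chi(S)=(\rho-1)(\alpha_2\alpha_3-\alpha_2-\alpha_3)+\rho=1+\epsilon.\]

Let $H\cong\ba^3$ be the hyperplane $y=1$. The isomorphism $Z_k\cong Z$ preserves $y$, so $H\cap Z_k\cong S$ and $\chi(H\setminus Z_k)=-\epsilon$. Now let
\[W=\{(\lambda,u)\in\C^*\times H\mid\lambda^{m_k}F_k(u)=1\}.\]
The projection $W\to H\setminus Z_k$ is an unramified covering of degree $m_k$. The map $(\lambda,u)\mapsto\lambda\cdot u$ is an unramified covering $W\to M_k\setminus\{y=0\}$ of degree $p$, since the preimages of a point correspond to the solutions of $\lambda^{-p}=y$. Thus
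\[\chi(M_k\setminus\{y=0\})=-\epsilon\, m_k/p.\]
The remaining part $M_k\cap\{y=0\}$ is the plane $x+h_k(z,t)=1$, which contributes $1$.
\end{proof}

\begin{cor}
The hypersurfaces $Z_k$ are pairwise inequivalent in the algebraic, holomorphic, topological and stable senses. The set of topological equivalence classes of hypersurfaces of $\ba^4$ isomorphic to $Z$ is countably infinite.
\end{cor}

\begin{proof}
Each of the four relations preserves the homotopy type of the complement. For the upper bound, Hardt's semi-algebraic triviality theorem \cite{Hardt} shows that the hypersurfaces of a given degree fall into finitely many topological classes.
\end{proof}

\begin{example}\label{cubic}
For the cubic, we write $X_k$ instead of $Z_k$, and $r=z^2+t^3$. The first equations are
\[F_0=x+x^2y+r,\qquad F_1=x+(xy-r)^2,\]
\[F_2=x+y(xy-r^2)^2-2r(xy-r^2),\]
and $\chi(M_k)=-2k-1$. The case $k=1$ can be checked by hand. Putting $\xi=xy-r$, we identify $M_1$ with the hypersurface $(1-\xi^2)y=r+\xi$. Its fibers over $\xi\ne\pm1$ are planes, and the two other fibers are cylinders over once-punctured elliptic curves. Hence $\chi(M_1)=-1-2=-3$.
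\end{example}

\section{The homogeneous embeddings of $X$}

We keep the notation of example \ref{cubic}, and we show that the sequence $X_k$ is complete in the following sense.

\begin{thm}\label{classification}
Let $X'\subset\ba^4$ be a hypersurface which is isomorphic to $X$ and stable under a non-trivial linear action of $\C^*$. Then $X'$ is equivalent to $X_k$ for exactly one $k\ge0$.
\end{thm}

Let $A=\C[x,z,t]$ and $I=(x^2,r+x)\subset A$. We have $A\subset\C[X]\subset A[x^{-1}]$, and $x$ is not invertible on $X$, so the units of $\C[X]$ are constant. We need two facts from \cite{DMP} (proposition 3.2 and the proof of proposition 3.4). First, restriction identifies the automorphisms of $\C[X]$ with the automorphisms of $A$ preserving $(x)$ and $I$. Second, an automorphism of $\C[z,t]$ preserving $(r)$ has the form $(z,t)\mapsto(\mu^3z,\mu^2t)$.

The grading of $\C[X]$ in which $x,y,z,t$ have degrees $6,-6,3,2$ will be called \emph{standard}.

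\begin{lem}\label{gradings}
Up to an automorphism, every non-trivial $\Z$-grading of the $\C$-algebra $\C[X]$ is a non-zero integer multiple of the standard one.
\end{lem}

\begin{proof}
Apply the two facts to the corresponding action of $\C^*$. We find that $A$ is a graded subring, that $x$ and $I$ are homogeneous, and that the classes of $z$ and $t$ in $A/(x)$ are homogeneous, of degrees $3n$ and $2n$ for some $n\in\Z$. Let $z'$ and $t'$ be the components of $z$ and $t$ in these degrees, and put $r'=z'^2+t'^3$. Then $z'\equiv z$ and $t'\equiv t$ modulo $(x)$. Hence the ideal $\mathfrak m=(x,z,t)$ of $A$ is homogeneous, and
\[r+x=r'+xu\quad\text{with}\quad u\equiv1\bmod\mathfrak m.\]

Let $u_j$ be the component of $u$ of degree $j=6n-\deg x$. Since $I$ is homogeneous, it contains $r'+xu_j$. Therefore
\begin{equation}\label{diff}
x(u-u_j)\in I\cap(x)=(x^2,xr).
\end{equation}
So $u_j\equiv1\bmod\mathfrak m$, which implies $j=0$, that is, $\deg x=6n$.

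A non-zero homogeneous element of $A$ is a power of $x$ times a homogeneous element with non-zero class in $A/(x)$. Its degree thus lies in $n\N$. As the grading is non-trivial, $n\ne0$, and after dividing all degrees by $n$ we may assume that $n=1$. From $A=\C[z',t']+xA$ we get $A=\C[x,z',t']$, by induction on the degree. In particular $u_0=1$, and \eqref{diff} gives $I=(x^2,r'+x)$. The automorphism $(x,z,t)\mapsto(x,z',t')$ of $A$ therefore extends to $\C[X]$, and it carries the standard grading to the given one.
\end{proof}

\begin{proof}[Proof of theorem \ref{classification}]
Uniqueness follows from theorem \ref{main thm}. For existence, we diagonalize the action. It is non-trivial on $X'$, since $X'$ is not a hyperplane. By lemma \ref{gradings}, $X'$ is the image of an embedding $(f_1,f_2,f_3,f_4):X\to\ba^4$, where the $f_i$ generate $\C[X]$ and are homogeneous for the standard grading. After subtracting constants from those of degree zero, they all vanish at the origin. The cotangent space of $X$ at this point has basis $y,z,t$. So we may assume that $f_2,f_3,f_4$ have degrees $-6,3,2$.

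A monomial in $x,y,z,t$ is divisible by $y$ if its degree is negative, by $z$ if its degree is odd, and by $t$ if its degree is prime to $3$. Hence $y\mid f_2$, $z\mid f_3$ and $t\mid f_4$. The ring
\[\C[X]/(z,t)=\C[x,y]/(x+x^2y)\]
is then generated by the classes of $f_1$ and $f_2$. Its degrees are multiples of $6$, and it has non-zero elements of positive degree. Thus $\deg f_1=6(k+1)$ for some $k\ge0$. The argument on monomials now applies to the $f_i$ as well, and gives $f_2\mid y$, $f_3\mid z$ and $f_4\mid t$. After rescaling, $(f_2,f_3,f_4)=(y,z,t)$.

Let $B=\C[y,z,t]\subset\C[X]$, and let $x_k\in\C[X]$ be the first coordinate of the isomorphism $X\to X_k$ of theorem \ref{main thm}. It has degree $6(k+1)$, and $x-y^kx_k\in B$. The $B[y^{-1}]$-module $\C[X][y^{-1}]$ is free with basis $1,x$, hence also with basis $1,x_k$. Write $f_1=\alpha x_k+\beta$ in this basis. The element $f_1$ generates this algebra over $B[y^{-1}]$ and satisfies a monic quadratic equation, so $1$ and $f_1$ span it. Thus $\alpha$ is a unit of $B[y^{-1}]$. Having degree zero, it is a constant. Then $\beta\in B[y^{-1}]\cap\C[X]$, and this intersection equals $B$ because $B/(y)\to\C[X]/(y)$ is injective. The automorphism $(x,y,z,t)\mapsto(\alpha x+\beta,y,z,t)$ of $\ba^4$ maps $X_k$ onto $X'$.
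\end{proof}

\section{Periods of non-zero fibers}

We now turn to continuous families. The threefolds of the first and second kind, as listed in \cite{HKO}, can be treated together.

\begin{note}\label{kinds}
Let $l,a,b\ge2$, and let $Z=V(f^ly+g)$, where either
\begin{itemize}
\item[(I)] $f=x$ and $g=x+z^a+t^b$ (first kind), in which case we put $d=1$; or
\item[(II)] $f=x^d+z^a$ and $g=x+t^b$, with $d\ge2$ (second kind).
\end{itemize}
In both cases, $a$ is prime to $bd$. We put $n=d(l-1)$. For $q\in\C[T]$, let
\[P_q=f^ly+\big(1+f^{l-1}q(g)\big)g\qquad\text{and}\qquad Y_q=V(P_q).\]
For the cubic, $P_0=P$ and $P_1=Q$.
\end{note}

\begin{lem}\label{fibers}
Let $c\in\C$ and $\delta=cq(c)$. There is an isomorphism, preserving $x$, $z$ and $t$, between $V(P_q-c)$ and
\[V_{c,\delta}=V(f^ly+\delta f^{l-1}+g-c).\]
In particular, $Y_q\cong Z$. If $c\ne0$, then $V_{c,\delta}$ is smooth.
\end{lem}

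\begin{proof}
If $f$ does not divide $h\in\C[x,z,t]$, then $f^ly+h$ is irreducible. The coordinate ring of its zero set is then the $\C[x,z,t]$-subalgebra of $\C[x,z,t,f^{-1}]$ generated by $f^{-l}J$, where $J=(f^l,h)$. So it is enough to compare the ideals
\[\big(f^l,\;g-c+f^{l-1}gq(g)\big)\quad\text{and}\quad\big(f^l,\;g-c+f^{l-1}cq(c)\big).\]
Both contain $f^{l-1}(g-c)$, as $2l-2\ge l$. Their second generators differ by a multiple of this element, so the ideals are equal.

At a singular point of $V_{c,\delta}$, we would have $f=0$, $g=c$ and $\diff g\in\C\,\diff f$. In case (I), this gives $x=z=t=0$, and so $c=0$. In case (II), $\diff g$ is non-zero and has no term in $\diff z$. This gives $z=0$, hence $x=0$ and $\diff f=0$, which is absurd.
\end{proof}

For $c\ne0$, the form
\[\omega=f^{-l}\,\diff x\wedge\diff z\wedge\diff t\]
is regular and nowhere zero on $V(P_q-c)$. Indeed, up to sign, it is the quotient of $\diff x\wedge\diff y\wedge\diff z\wedge\diff t$ by $\diff P_q$. We denote its group of periods by
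\[\Pi_q(c)=\Big\{\int_\sigma\omega\ \Big|\ \sigma\in H_3(V(P_q-c))\Big\}\subset\C.\]

\begin{prop}\label{periods}
There exist an integer $N$, a number $\beta\in\Q^*$ and a non-zero countable subgroup $\Lambda\subset\C$, depending only on $Z$, with the following property. For all $q\in\C[T]$ and $\nu\in\C^*$, we have
\[\Pi_q(c)=\nu^{N}\big(1+\beta c^nq(c)\big)\Lambda,\qquad\text{where }c=\nu^{ab}.\]
For the cubic, $\beta=1$.
\end{prop}

\begin{proof}
By lemma \ref{fibers}, we may work on $V=V_{c,\delta}$. Consider the curve
\[\Gamma_c=\{f=0,\ g=c,\ zt\ne0\}\subset\ba^3.\]
Put $s=z^a$ in case (I) and $s=x$ in case (II). On $\Gamma_c$ we have $z^a=\pm s^d$ and $t^b=c-s$. So $s:\Gamma_c\to\C\setminus\{0,c\}$ is an unramified abelian covering.

We first describe the $3$-cycles of $V$. The set $\{f=zt=0\}\subset V$ is a finite disjoint union of lines. Let $V^\circ$ be its complement. As these lines have real codimension four, $H_3(V^\circ)\to H_3(V)$ is surjective. The manifold $V^\circ$ is the union of the smooth divisor $D=\{f=0\}=\Gamma_c\times\ba^1$ and of its complement $U\cong\ba^3\setminus\{f=0\}$. The latter has the homotopy type of a circle in case (I), and of a torus knot complement in case (II). Thus $H_2(U)=0$, and we have an exact sequence
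\[H_3(U)\to H_3(V^\circ)\to H_3(V^\circ,U)\to0.\]

Near each point of $D$, the functions $f,s,y$ are local coordinates on $V$. The Thom isomorphism identifies $H_3(V^\circ,U)$ with $H_1(D)=H_1(\Gamma_c)$. To a $1$-cycle $\gamma$ of $\Gamma_c$ it associates the solid tube $T_\gamma$, swept out by small discs centered on $\gamma\times\{0\}$ along which $s$ is constant and $y=0$. Hence the classes of $H_3(V^\circ)$ are those of the cycles $C-T_\gamma$, where $C$ is a $3$-chain in $U$ with $\partial C=\partial T_\gamma$, and every $\gamma$ occurs.

The form $\omega$ is a multiple of $\diff f\wedge\diff s\wedge\diff y$ near $D$, so it vanishes on $T_\gamma$. On $U$ we have $\omega=\diff\eta$, with $\eta=f^{-l}\,t\,\diff x\wedge\diff z$. By Stokes' formula,
\[\Pi_q(c)=\Big\{\int_{\partial T_\gamma}\eta\ \Big|\ \gamma\in H_1(\Gamma_c)\Big\}.\]

We compute these integrals by residues. Let $z_0$ and $t_0$ be the values of $z$ and $t$ at the center of a disc. They are locally functions of $s$. On the tube, we have $z^a=s$ and $t^b=c-s-f-\delta f^{l-1}$ in case (I), and $z^a=f-s^d$ and $t^b=c-s-\delta f^{l-1}$ in case (II). This gives
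\[\eta=\frac{z_0t_0}{as^d}\,E\,\frac{\diff f}{f^l}\wedge\diff s,\qquad
E=\begin{cases}
\Big(1-\dfrac{f+\delta f^{l-1}}{c-s}\Big)^{1/b}&\text{(I)}\\[3mm]
\Big(1-\dfrac f{s^d}\Big)^{1/a-1}\Big(1-\dfrac{\delta f^{l-1}}{c-s}\Big)^{1/b}&\text{(II)}.
\end{cases}\]
For $i,j\in\Z$, let $\theta_{i,j}$ be the form $zt\,s^i(c-s)^j\,\diff s$ on $\Gamma_c$. Taking the coefficient of $f^{l-1}$ in $E$, we obtain $\int_{\partial T_\gamma}\eta=\frac{2\pi\sqrt{-1}}{a}\int_\gamma\theta$, where
\begin{equation}\label{residue}
\theta=\begin{cases}
(-1)^{l-1}\dbinom{1/b}{l-1}\theta_{-1,1-l}-\dfrac\delta b\,\theta_{-1,-1}&\text{(I)}\\[4mm]
(-1)^{l-1}\dbinom{1/a-1}{l-1}\theta_{-dl,0}-\dfrac\delta b\,\theta_{-d,-1}&\text{(II)}.
\end{cases}
\end{equation}
Neither binomial coefficient is zero.

Next we compare the cohomology classes $[\theta_{i,j}]$. Put $u=i+1+d/a$ and $v=j+1+1/b$. Then
\[\theta_{i+1,j}+\theta_{i,j+1}=c\,\theta_{i,j},\qquad
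\diff\big(zt\,s^{i+1}(c-s)^{j+1}\big)=u\,\theta_{i,j+1}-v\,\theta_{i+1,j}.\]
Since $a,b\ge2$ and $a$ is prime to $bd$, none of $u$, $v$, $u+v$ is an integer. We get
\[[\theta_{i+1,j}]=\frac{cu}{u+v}[\theta_{i,j}]\qquad\text{and}\qquad[\theta_{i,j+1}]=\frac{cv}{u+v}[\theta_{i,j}].\]
So $[\theta_{i,j}]$ is $c^{i+j}[\theta_{0,0}]$ times a non-zero rational number independent of $c$. In both lines of \eqref{residue}, the values of $i+j$ are $-dl$ and $-d-1$. As $\delta=cq(c)$, we conclude that
\[[\theta]=\alpha\,c^{-dl}\big(1+\beta c^nq(c)\big)[\theta_{0,0}],\]
with $\alpha,\beta\in\Q^*$ independent of $q$ and $c$. For the cubic, \eqref{residue} reads $\theta=-\frac{1+\delta}{3}\theta_{-1,-1}$, whence $\beta=1$.

Finally, the map $(x,z,t)\mapsto(\nu^{ab}x,\nu^{bd}z,\nu^at)$ is an isomorphism $\Gamma_1\to\Gamma_c$, which multiplies $\theta_{0,0}$ by $\nu^{ab+bd+a}$. The formula follows, with $N=ab+bd+a-abdl$, and with $\Lambda$ the group of periods of $\frac{2\pi\sqrt{-1}}{a}\alpha\,\theta_{0,0}$ on $\Gamma_1$. This group is countable. To see that it is non-zero, take the commutator of two simple loops around $s=0$ and $s=1$ (Pochhammer's contour). It lifts to a closed loop in the abelian covering $\Gamma_1$. Up to a root of unity, the integral of $\theta_{0,0}$ along this lift is
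\[\big(1-\exp(2\pi\sqrt{-1}\,d/a)\big)\big(1-\exp(2\pi\sqrt{-1}/b)\big)\int_0^1s^{d/a}(1-s)^{1/b}\,\diff s\ne0.\qedhere\]
\end{proof}

\section{Families of inequivalent hypersurfaces}

We keep notation \ref{kinds}.

\begin{thm}\label{moduli}
Let $Z$ be a Koras-Russell threefold of the first or second kind.
\begin{itemize}
\item[a)] Every $Y_q$ is isomorphic to $Z$ and holomorphically equivalent to $Z$. If $Z$ is of the first kind, then $Y_q$ is also stably equivalent to $Z$.
\item[b)] $Y_q$ and $Y_{\tilde q}$ are equivalent if and only if $\tilde q(T)=\lambda^nq(\lambda T)$ for some $\lambda\in\C^*$.
\end{itemize}
\end{thm}

\begin{proof}
The isomorphism is given by lemma \ref{fibers}. For the rest of a), we adapt proposition 6.4 of \cite{DMP}. Put $u=f^{l-1}q(g)$. Since $f^l$ divides $u^2$, the map
\[\zeta:(x,y,z,t)\mapsto\big(x,\ \exp(u)\,y+f^{-l}(\exp(u)-1-u)\,g,\ z,\ t\big)\]
is a biholomorphism of $\C^4$. It satisfies $P_q\circ\zeta=\exp(u)P_0$, so $\zeta(Z)=Y_q$.

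In case (I), let $R=\C[x]/(x^l)$, and consider the $R$-endomorphism of $R[z,t,w]$ given by
\[z\mapsto z+\frac{uz}a,\qquad t\mapsto t+\frac{ut}b,\qquad
w\mapsto w-\Big(\frac1a\frac{\partial(uz)}{\partial z}+\frac1b\frac{\partial(ut)}{\partial t}\Big)w.\]
It is the identity modulo the square-zero ideal $(x^{l-1})$, so it is an automorphism. Its Jacobian is $1$, and it sends $g$ to $(1+u)g$. By the main theorem of \cite{E-M-V}, every automorphism with Jacobian $1$ of a polynomial ring over $R$ lifts to an automorphism over $\C[x]$. A lift $\varphi$ satisfies $\varphi(g)=(1+u)g+x^lh$ with $h\in\C[x,z,t,w]$. Setting $\varphi(y)=y-h$, we obtain an automorphism of $\C[x,y,z,t,w]$ which sends $P_0$ to $P_q$.

We now prove b). Suppose that $\tilde q(T)=\lambda^nq(\lambda T)$, and write $\lambda=\mu^{ab}$. The linear map
\[(x,y,z,t)\mapsto(\lambda x,\lambda^{1-dl}y,\mu^{bd}z,\mu^at)\]
multiplies $f$ by $\lambda^d$ and $g$ by $\lambda$. So it pulls $P_q$ back to $\lambda P_{\tilde q}$.

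Conversely, let $\Xi$ be an automorphism of $\ba^4$ with $\Xi(Y_{\tilde q})=Y_q$. The two polynomials are irreducible, so $\Xi^*(P_q)=\lambda P_{\tilde q}$ for some $\lambda=\mu^{ab}\in\C^*$. The Jacobian of $\Xi$ is a constant $J\in\C^*$. For every $c\ne0$, the map $\Xi$ restricts to an isomorphism $V(P_{\tilde q}-c)\to V(P_q-\lambda c)$, which pulls $\omega$ back to $J\lambda^{-1}\omega$. Hence
\[\Pi_q(\lambda c)=J\lambda^{-1}\,\Pi_{\tilde q}(c).\]
Fix $\ell\in\Lambda\setminus\{0\}$. By proposition \ref{periods}, the rational function
\[c\mapsto\frac{1+\beta\lambda^nc^nq(\lambda c)}{1+\beta c^n\tilde q(c)}\]
takes its values, for all but finitely many $c$, in the countable set $J\lambda^{-1}\mu^{-N}\ell^{-1}\Lambda$. It is therefore constant. Its value at $0$ is $1$, and so $\tilde q(T)=\lambda^nq(\lambda T)$.
\end{proof}

\begin{cor}\label{continuum}
For every $k\ge1$, the hypersurfaces $Y_q$ with
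\[q=1+T+c_1T^2+\dots+c_kT^{k+1},\qquad(c_1,\dots,c_k)\in\C^k,\]
are isomorphic to $Z$ and pairwise inequivalent. In particular, the set of equivalence classes of hypersurfaces of $\ba^4$ isomorphic to $Z$ has the cardinality of the continuum.
\end{cor}

\begin{proof}
If two such polynomials are related as in theorem \ref{moduli} b), then $\lambda^n=\lambda^{n+1}=1$, so $\lambda=1$ and they are equal.
\end{proof}

\section{Remarks and open questions}

\subsection{The fibers $V(P+1)$ and $V(Q+1)$}

These two threefolds are biholomorphic, and question 1 of \cite{DMP} asks whether they are isomorphic.

\begin{prop}
The hypersurfaces
\[x^2y+x+z^2+t^3+1=0\qquad\text{and}\qquad x^2y+z^2+t^3+1=0\]
are not isomorphic as algebraic varieties.
\end{prop}

\begin{proof}
The first is $V(P+1)$, and the second is isomorphic to $V(Q+1)$ by lemma \ref{fibers}. As for $X$, their units are constant. So on each of them, the nowhere vanishing algebraic $3$-forms are the constant multiples of $\omega$. By proposition \ref{periods}, we have $\Pi_0(-1)\ne0$ and $\Pi_1(-1)=0$. These forms are thus exact on the second threefold, and not on the first.
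\end{proof}

\begin{rem}
The isomorphism classes of the fibers do not determine the embedding. For the cubic, take $q_k=((1+T)^k-1)/T$ with $k\ge1$. By lemma \ref{fibers}, $V(P_{q_k}-c)$ is isomorphic to the hypersurface $x^2y+(1+c)^kx+z^2+t^3=c$. Rescaling $x$ and $y$, we see that $V(P_{q_k}-c)\cong V(Q-c)$ for all $k$ and all $c$. However, the $q_k$ have distinct degrees, so the hypersurfaces $Y_{q_k}$ are pairwise inequivalent.
\end{rem}

\subsection{Stable and holomorphic classes}

We have found infinitely many stable classes and infinitely many holomorphic classes of hypersurfaces isomorphic to $X$. But our continuous families stay inside one such class, and we have not been able to decide the following.

\begin{question}
Are there uncountably many algebraic hypersurfaces of $\ba^4$ isomorphic to $X$ which are pairwise stably inequivalent, or pairwise holomorphically inequivalent?
\end{question}

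Theorem \ref{main thm} covers all Koras-Russell threefolds other than $\ba^3$, whereas theorem \ref{moduli} uses an equation of the form $f^ly+g$ with $l\ge2$.

\begin{question}
Is there a Koras-Russell threefold with only countably many classes of embeddings in $\ba^4$?
\end{question}

\end{document}
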